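# Beyond 1 − 1/e for phylogenetic diversity with viability constraints, and tight bounds for submodular objectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dvořák, Henzinger and Williamson maximize phylogenetic diversity, or any monotone submodular function, under a food web of depth $d$. Their ratio is $1-1/e-\varepsilon$ in time $n^{O(d/\varepsilon)}$. For phylogenetic diversity we obtain ratio $1-1/e+\Omega(1/d^2)$ in time $2^{\mathrm{poly}(d)}$ times a fixed polynomial. For general submodular functions we prove that both improvements are impossible in the value-oracle model, and we find the optimal trade-off. Let $\alpha_0=1$ and $\alpha_h=1-e^{-\alpha_{h-1}}$. For $h\ge1$, every ratio strictly between $\alpha_{h+1}$ and $\alpha_h$ has query complexity $n^{\Theta(d^{1/h})}$.

## 1. Introduction

A *food web* is a directed acyclic graph on $n$ species. We direct arcs from prey to predator, which is the reverse of [DHW]. A set of species is *viable* if each member either has no prey or has a prey in the set. It is *feasible* if it is viable and has size at most a given $k\le n$. The *depth* $d$ is the smaller of $k$ and the largest number of species on a directed path.

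The goal is to maximize a monotone submodular function $f$, with $f(\emptyset)=0$, over feasible sets. We write $\mathrm{OPT}$ for the optimum and $f(S\mid G)=f(S\cup G)-f(G)$.

The motivating case is *phylogenetic diversity*, called OptPDVC in [DHW]. The species are the leaves of a rooted tree whose edges $a$ have weights $w_a\ge0$. A set $S$ *covers* the set $C(S)$ of edges on the paths from its members to the root, and $f(S)=\sum_{a\in C(S)}w_a$.

### Previous results

Dvořák, Henzinger and Williamson [DHW] achieve ratio $1-e^{-p/(p+d-1)}$ in time $n^{O(p+d)}$, for every $p\ge1$. This gives $1-1/\sqrt e\approx0.393$ in time $n^{O(d)}$, and $1-1/e-\varepsilon$ in time $n^{O(d/\varepsilon)}$. To my knowledge this remains the best ratio for fixed $d\ge2$, even for OptPDVC. They also show that OptPDVC is APX-hard at constant depth, and that ratio $1-1/e+\varepsilon$ is NP-hard at unbounded depth.

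Later work on rooted out-trees allows more general graphs, but gives ratios that tend to zero.

- Ghuge and Nagarajan [GN] extend the recursive greedy algorithm of Chekuri and Pál [CP]. They obtain ratio $\Omega(\log\log k/\log k)$ in quasi-polynomial time.
- Cervenjak et al. [CGKUW] obtain ratio $\Omega(\delta\varepsilon^3/d^{\varepsilon})$ in time $n^{O(1/\varepsilon)}$, exceeding the budget by a factor $1+\delta$.
- For the related walk problem, Rohwedder [R] obtains ratio $2^{-O(\sqrt{\log n\log\log n})}$ in polynomial time.

Komusiewicz and Schestag [KS] give exact parameterized algorithms for OptPDVC under other parameters.

### New results

Below, "poly" means a polynomial in the input length whose degree is an absolute constant.

**Theorem 1.** OptPDVC has

* **(a)** a randomized algorithm with expected ratio at least $1-1/e+c/d^2$ and running time $2^{O(d^7)}\,\mathrm{poly}$, where $c>0$ is an absolute constant;
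* **(b)** a deterministic algorithm with ratio $1-1/e-\varepsilon$ and running time $2^{O(d/\varepsilon^2)}\,\mathrm{poly}$.

Part (a) beats $1-1/e$ in polynomial time at every fixed depth. Part (b) extends the guarantee of [DHW] from constant to logarithmic depth. The proof gives $c=10^{-11}$, and I have not optimized the constants.

For general $f$, given by a value oracle, define
$$\alpha_0=1,\qquad \alpha_h=1-e^{-\alpha_{h-1}}.$$
Thus $\alpha_1\approx0.632$, $\alpha_2\approx0.469$, $\alpha_3\approx0.374$, and $\alpha_h\to0$.

**Theorem 2.** For fixed $h\ge1$ and $\varepsilon>0$, a deterministic algorithm achieves ratio $\alpha_h-\varepsilon$ for every monotone submodular $f$ in time $n^{O(d^{1/h})}$.

For example, ratio $0.468$ takes time $n^{O(\sqrt d)}$, compared with $0.393$ in time $n^{O(d)}$ in [DHW].

**Theorem 3.** The following hold for randomized value-oracle algorithms on food webs of depth at most $d$, even forests, for infinitely many $n$.

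* **(a)** For fixed $h\ge1$ and $\varepsilon>0$, and all sufficiently large $d$, ratio $\alpha_{h+1}+\varepsilon$ requires $n^{\Omega(d^{1/h})}$ queries.
* **(b)** For all $d\ge2$ and $0<\varepsilon\le10^{-3}$, ratio $1-1/e-\varepsilon$ requires $n^{\Omega(d/\varepsilon)}$ queries. The implied constant is absolute.

So both the thresholds and the exponents in Theorem 2 are optimal. Theorem 3 also shows that Theorem 1 cannot extend to general $f$. Ratio $1-1/e$ needs superpolynomially many queries already at depth 2, and no constant ratio is possible with $g(d)\,n^{O(1)}$ queries for any function $g$.

### Ideas and credit

Cutting the optimum into viable pieces of size $s$, as in [DHW], wastes a $d/s$ fraction of the budget. To beat $1-1/e$ we need a gain that outweighs this loss. We round a configuration LP in two phases, and in the second phase we prune subtrees of size $O(d^2)$ that have lost value. A change-of-measure argument shows that pruning gains $\Omega(1/d^2)$, *independently of $s$*.

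Improved LP rounding has beaten $1-1/e$ in other settings, such as allocation [FV] and geometric coverage [BCM]. Colour coding [AYZ] was applied to OptPDVC in [KS]. Theorem 2 combines the separator guessing of [CP, GN] with a form of continuous greedy [CCPV, SGK]. Theorem 3 nests hidden-set functions in the style of Nemhauser and Wolsey [NW].

## 2. Reduction to small budgets

Add a vertex $\rho$ to the food web, with an arc to every species that has no prey. Then $S$ is viable exactly when all its members are reachable from $\rho$ inside $S\cup\{\rho\}$. Unions of viable sets are viable. Every feasible set has a spanning forest in which each species has at most $d$ ancestors, counting itself, and every ancestor-closed subset is viable.

The first lemma is essentially Lemma 1 of [DHW].

**Lemma 4.** Let $0<\varepsilon<1$, let $s\ge d/\varepsilon$ be an integer, and let $k\ge s/\varepsilon$. Every feasible set is a union of $m\le k/((1-\varepsilon)^2s)$ viable sets of size at most $s$.

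*Proof.* Cut a preorder of the spanning forest into blocks of $s-d$ species, the last possibly shorter. An ancestor of a block member either lies in the block or is an ancestor of the block's first member. So adding at most $d$ species makes a block viable. The number of blocks is at most
$$\frac{k}{(1-\varepsilon)s}+1\le\frac ks\Big(\frac1{1-\varepsilon}+\varepsilon\Big)\le\frac{k}{(1-\varepsilon)^2s}.\qquad\square$$

**Lemma 5.** Under the assumptions of Lemma 4, suppose that for each $G$ we can $\beta$-approximately maximize $f(\cdot\mid G)$ over viable sets of size at most $s$. Then $\lfloor k/s\rfloor$ such calls give ratio $1-e^{-\beta}-3\varepsilon$.

*Proof.* Start from $G=\emptyset$ and add the returned set to $G$, for $t=\lfloor k/s\rfloor\ge(1-\varepsilon)k/s$ rounds. The result is feasible. By Lemma 4 and submodularity, each round gains at least $(\beta/m)(\mathrm{OPT}-f(G))$. Since $t/m\ge1-3\varepsilon$, the ratio is at least $1-e^{-\beta(1-3\varepsilon)}\ge1-e^{-\beta}-3\varepsilon$. $\square$

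## 3. Phylogenetic diversity

### 3.1 Small budgets

**Lemma 6.** For any nonnegative rational weights and $0<\varepsilon<1$, phylogenetic diversity can be $(1-\varepsilon)$-approximately maximized over viable sets of size at most $b$ in deterministic time $2^{O(b/\varepsilon)}\,\mathrm{poly}$.

*Proof.* Let $f^*$ be the optimum. Give weight zero to the edges that no viable set of size at most $b$ covers; these are found by computing distances from $\rho$. Let $D(v)$ be the weighted distance of a tree node $v$ from the root, and let $M=\max_vD(v)$. Then $M\le f^*\le bM$, and we may assume $M>0$. By trying $M,2M,\dots,bM$, we may assume we know $\Gamma$ with $\Gamma\le f^*\le2\Gamma$.

Put $\Delta=\varepsilon\Gamma/(2b)$. On each tree edge from a parent $u$ to a child $v$, place $\lfloor D(v)/\Delta\rfloor-\lfloor D(u)/\Delta\rfloor$ *markers*. There are at most $2nb/\varepsilon$ markers. Let $\kappa(S)$ be the number on $C(S)$.

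If $|S|\le b$, then $C(S)$ is a disjoint union of at most $b$ downward paths, and the marker count telescopes along each. Hence
$$|\Delta\kappa(S)-f(S)|\le b\Delta=\varepsilon\Gamma/2 .$$
It therefore suffices to maximize $\kappa$ exactly, and its maximum is at most $5b/\varepsilon$.

For each $t\le5b/\varepsilon$, construct $2^{O(t)}\,\mathrm{poly}$ colourings of the markers with $t$ colours, such that any $t$ markers get distinct colours in some colouring [NSS]. For each colouring, find a smallest viable set that covers all $t$ colours.

This is a directed Steiner tree problem rooted at $\rho$. Arcs into species cost 1. Each colour is a terminal, with a free arc from each species that covers it. The Dreyfus–Wagner recurrence [DW] solves it in time $3^t\,\mathrm{poly}$. The largest $t$ for which we find a set of size at most $b$ yields a maximizer of $\kappa$. $\square$

*Proof of Theorem 1(b).* Let $s=\lceil d/\varepsilon\rceil$. If $k<s/\varepsilon$, apply Lemma 6 with $b=k$ and accuracy $1/4$. Otherwise use Lemma 5 with $\beta=1-\varepsilon$. Lemma 6 supplies the calls, since $f(\cdot\mid G)$ is phylogenetic diversity with the weights on $C(G)$ set to zero. The ratio is at least $1-1/e-4\varepsilon$. Rescale $\varepsilon$. $\square$

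### 3.2 The fractional problem

For Theorem 1(a), set
$$\eta=10^{-12}/d^2,\qquad s=d/\eta .$$
If $k<s/\eta^2=O(d^7)$, Lemma 6 gives ratio $3/4$ within the claimed time. So assume $k\ge s/\eta^2$, which implies $k\ge200s^2$. Assume also that $\mathrm{OPT}>0$. Give weight zero to the edges that no feasible set covers, so that $\sum_aw_a\le n\,\mathrm{OPT}$.

A *bundle* is a nonempty viable set of size at most $s$. Let $P$ be the set of vectors $x\ge0$, indexed by bundles, with $\sum_B|B|x_B\le k$. For $x\in P$ define
$$y_a=\sum_{B:\,a\in C(B)}x_B,\qquad z_a=\min(1,y_a),\qquad V(x)=\sum_aw_az_a .$$

**Lemma 7.** In time $2^{O(s/\eta)}\,\mathrm{poly}$ we can find $x\in P$ of polynomial support with $V(x)\ge(1-5\eta)\mathrm{OPT}$.

*Proof.* Giving weight $(1-\eta)^2$ to each set from Lemma 4 yields $x^*\in P$ with $V(x^*)\ge(1-\eta)^2\mathrm{OPT}$.

We run the Frank–Wolfe method on a smoothed objective. Define $\chi(0)=0$ and $\chi'(y)=\min(1,(1-y)^+/\eta)$, and let $H(x)=\sum_aw_a\chi(y_a)$. Then $H$ is concave and $(1-\eta)V\le H\le V$. So $u=(1-\eta)x^*$ satisfies $H(u)\ge H^*:=(1-\eta)^4\mathrm{OPT}$.

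The derivative $\partial H/\partial x_B$ is the phylogenetic diversity of $B$ under the weights $w_a\chi'(y_a)$. The nonzero vertices of $P$ are the vectors $(k/|B|)\mathbf 1_B$. Hence Lemma 6, for $b=1,\dots,s$, finds a vertex $v$ with
$$\langle\nabla H(x),v\rangle\ge(1-\eta)\max_{v'\in P}\langle\nabla H(x),v'\rangle\ge\langle\nabla H(x),u\rangle .$$
By concavity, $\langle\nabla H(x),v-x\rangle\ge H^*-H(x)$.

On $P$ we have $0\le y_a\le k$, and $\chi'$ is $(1/\eta)$-Lipschitz. With $\gamma=\eta^2/(nk^2)$, this gives
$$H(x+\gamma(v-x))\ge H(x)+\gamma(H^*-H(x))-\gamma\eta\,\mathrm{OPT}/2 .$$
Starting from $x=0$, after $\lceil\gamma^{-1}\ln(2/\eta)\rceil$ steps we have $V(x)\ge H(x)\ge H^*-\eta\,\mathrm{OPT}$. $\square$

Scale $x$ up so that $\sum_B|B|x_B=k$, and write $V=V(x)$. From now on we consider only bundles with $x_B>0$ and edges with $y_a>0$.

### 3.3 The rounding algorithm

Put $\delta=1/(100d)$ and $L=1/\delta^2$. Fix a spanning forest of each bundle $B$, as in Section 2. Call a species of $B$ *big* if it has more than $L$ descendants, counting itself. The descendant counts sum to at most $d|B|$, so at most $d|B|/L=\delta|B|/100$ species are big.

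The other species split into maximal subtrees, called *twigs*, each of size at most $L$. Deleting any collection of twigs from $B$ leaves a viable set. We regard twigs of different bundles as distinct. For a twig $T$ of $B$, put $x_T=x_B$ and $p_T=x_T|T|/k$. Then
$$1-\delta/100\le\sum_Tp_T\le1. \tag{1}$$

Within each bundle, assign each edge covered by some twig to exactly one twig that covers it. Let $A_T\subseteq C(T)$ be the edges assigned to $T$. After twigs are deleted from $B$, an edge of $C(B)$ is still covered unless it was assigned to a deleted twig. Also,
$$\sum_{T:\,a\in A_T}x_T/y_a\le1\quad\text{for every edge }a. \tag{2}$$

**Phase 1.** Independently for each $B$, sample $\mathrm{Poisson}(x_B/2)$ copies of $B$. Let $I_a$ indicate that $a$ is still uncovered. Compute
$$W_a=w_az_ae^{-z_a/2}I_a,\qquad W=\sum_aW_a\le V,\qquad Y_T=\sum_{a\in A_T}\frac{x_T}{y_a}W_a,$$
$$Z_T=p_TW-Y_T,\qquad \pi_T=\frac{Z_T^+}{4p_TW},\qquad \sigma=\sum_Tp_T\pi_T .$$
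If $W=0$, set $\pi_T=0$. Both $\pi_T$ and $\sigma$ lie in $[0,1/4]$. Informally, $Z_T$ measures how far the remaining value of $T$ falls short of its share of the budget.

**Phase 2.** Independently for each $B$, sample $\mathrm{Poisson}((1+\sigma)x_B/2)$ copies of $B$. From each copy, delete each twig $T$ independently with probability $\pi_T$.

The two phases produce a list of viable sets of size at most $s$. Let $U$ be their union and $K$ the sum of their sizes. We trim the list to fit the budget in Section 3.5.

### 3.4 The value of the rounded set

**Lemma 8.**
$$\mathbb E f(U)\ \ge\ \sum_aw_a\big(1-e^{-(y_a+z_a)/2}\big)+\frac1{16V}\sum_T\frac{\mathbb E[(Z_T^+)^2]}{p_T}.$$

*Proof.* Condition on Phase 1, and let $\bar\pi_a=\sum_{T:\,a\in A_T}(x_T/y_a)\pi_T$. The number of Phase 2 sets covering $a$ is Poisson, with mean at least
$$\tfrac12(1+\sigma)(1-\bar\pi_a)y_a\ \ge\ \tfrac12z_a+t_a,\qquad t_a:=\tfrac12z_a(\sigma-\bar\pi_a-\sigma\bar\pi_a).$$
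The last bracket lies in $[-\bar\pi_a,\sigma]$, so $t_a^2\le z_a(\sigma^2+\bar\pi_a^2)/4$. Since $|t_a|\le1$ and $2\sigma\bar\pi_a\le\sigma^2+\bar\pi_a^2$,
$$1-e^{-t_a}\ge t_a-t_a^2\ge\tfrac12z_a(\sigma-\sigma^2-\bar\pi_a-\bar\pi_a^2).$$
So the conditional expectation of $f(U)$ is at least
$$\sum_aw_a\big(1-I_ae^{-z_a/2}\big)+\frac12\sum_aW_a(\sigma-\sigma^2-\bar\pi_a-\bar\pi_a^2). \tag{3}$$

By Cauchy–Schwarz with (1) and (2), we have $\sigma^2\le\sum_Tp_T\pi_T^2$ and $\bar\pi_a^2\le\sum_{T:\,a\in A_T}(x_T/y_a)\pi_T^2$. Hence the second term of (3) is at least
$$\frac12\sum_T\big[Z_T\pi_T-(p_TW+Y_T)\pi_T^2\big].$$
If $\pi_T=0$, the bracket and $Z_T^+$ both vanish. If $\pi_T>0$, then $Y_T<p_TW$, and the bracket is at least
$$Z_T\pi_T-2p_TW\pi_T^2=\frac{Z_T^2}{8p_TW}\ge\frac{Z_T^2}{8p_TV}.$$
Now take expectations, using $\mathbb E I_a=e^{-y_a/2}$. $\square$

Call an edge *light* if $y_a\le2$, and *central* if $1/2\le y_a\le2$. The next lemma is the key step.

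**Lemma 9.** If $\sum_{a\text{ central}}w_az_a\ge V/2$, then
$$\sum_T\frac{\mathbb E[(Z_T^+)^2]}{p_T}\ge e^{-4}\Big(\frac{\delta V}{50}\Big)^2 .$$

*Proof.* **Step 1: few bundles interact with a given set.** For a set $S$ of species, let $\mathcal N(S)$ be the set of bundles that cover some light edge of $C(S)$. A bundle that covers an edge covers all edges above it. So a bundle that covers a light edge on the root path of a species also covers the topmost light edge on that path. These bundles have total $x$-weight at most 2. Therefore
$$\sum_{B\in\mathcal N(S)}x_B\le2|S|. \tag{4}$$

**Step 2: change of measure.** For a twig $T$, let $\mathbb E_T$ denote expectation when the Phase 1 mean of each $B\in\mathcal N(T)$ is raised from $x_B/2$ to $x_B/2+\delta x_B$. The variables $W_a,Y_T,Z_T$ remain the same functions of the sample.

The likelihood ratio of $\mathrm{Poisson}(\lambda')$ to $\mathrm{Poisson}(\lambda)$ has second moment $\exp((\lambda'-\lambda)^2/\lambda)$ under the latter. By independence and (4), the likelihood ratio $\Lambda_T$ of the modified law satisfies
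$$\mathbb E\Lambda_T^2=\exp\Big(2\delta^2\sum_{B\in\mathcal N(T)}x_B\Big)\le\exp(4\delta^2L)=e^4 .$$
Thus $\mathbb E_TZ_T\le\mathbb E[\Lambda_TZ_T^+]\le e^2\,\mathbb E[(Z_T^+)^2]^{1/2}$. Summing, and using Cauchy–Schwarz with (1),
$$\sum_T\mathbb E_TZ_T\le e^2\Big(\sum_T\frac{\mathbb E[(Z_T^+)^2]}{p_T}\Big)^{1/2}. \tag{5}$$
It remains to show that the left side is at least $\delta V/50$.

**Step 3: $W$ barely drops.** Let $\mu_a=\mathbb E W_a=w_az_ae^{-(y_a+z_a)/2}$. Both $\sum_a\mu_a$ and $\sum_a\mu_ay_a$ are at most $V$, the latter because $ye^{-y/2}\le1$. Let $\nu_T(a)$ be the total $x$-weight of the bundles in $\mathcal N(T)$ that cover $a$. Then
$$\mathbb E_TW_a=\mu_ae^{-\delta\nu_T(a)} .$$

If $B\in\mathcal N(T)$, then the bundle containing $T$ lies in $\mathcal N(B)$. The twigs of one bundle $B'$ have total $p$-weight at most $sx_{B'}/k$. So (4) gives
$$\sum_{T:\,B\in\mathcal N(T)}p_T\le\frac{2s^2}{k}\le\frac1{100},\qquad\text{and hence}\qquad\sum_Tp_T\nu_T(a)\le\frac{y_a}{100}.$$
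With (1) and $e^{-t}\ge1-t$, we obtain
$$\sum_Tp_T\,\mathbb E_TW\ge\sum_a\mu_a\Big(1-\frac\delta{100}-\frac{\delta y_a}{100}\Big)\ge\sum_a\mu_a-\frac{\delta V}{50}. \tag{6}$$

**Step 4: $Y_T$ drops more.** If $a\in A_T$ is light, then $\nu_T(a)=y_a$. For central $a$ we have $1-e^{-\delta y_a}\ge0.4\delta$ and $\mu_a\ge e^{-3/2}w_az_a$. By (2) and the hypothesis,
$$\sum_T\mathbb E_TY_T\le\sum_a\mu_a-\sum_{a\text{ central}}\mu_a\big(1-e^{-\delta y_a}\big)\le\sum_a\mu_a-\frac{\delta V}{25}, \tag{7}$$
since $0.4\,e^{-3/2}/2>1/25$. Subtracting (7) from (6) gives $\sum_T\mathbb E_TZ_T\ge\delta V/50$. $\square$

**Corollary 10.** $\mathbb E f(U)\ge(1-1/e+4\cdot10^{-11}/d^2)\,V$.

*Proof.* Every edge satisfies $1-e^{-(y_a+z_a)/2}\ge1-e^{-z_a}\ge(1-1/e)z_a$. For a non-central edge the left side is at least $0.77z_a$, because $2(1-e^{-1/2})$ and $1-e^{-3/2}$ both exceed $0.77$.

If the non-central edges contribute at least half of $V$, the first term in Lemma 8 is therefore at least $0.7V$. Otherwise the first term is at least $(1-1/e)V$, and by Lemma 9 the second is at least
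$$\frac{\delta^2V}{40000\,e^4}\ge\frac{4\cdot10^{-11}\,V}{d^2}.\qquad\square$$

### 3.5 Meeting the budget

The total size sampled in Phase 1 has mean $k/2$. Given Phase 1, the total size in Phase 2 has mean $(1+\sigma)(1-\sigma)k/2\le k/2$. Each is a compound Poisson sum with terms in $[0,s]$, so its variance (conditional, for Phase 2) is at most $sk/2$. The two deviations from these means are uncorrelated, and their sum is at least $K-k$. Hence
$$\mathbb E(K-k)^+\le\sqrt{sk}\le\eta k .$$

If $K\le k$, output $S=U$. Otherwise let $B_1,B_2,\dots$ be the nonempty sets in the list, and let $g_i=f(B_i\mid B_1\cup\dots\cup B_{i-1})$. The $g_i$ sum to $f(U)$. By submodularity, the union of any sublist has value at least the sum of its $g_i$.

Sort the sets by decreasing $g_i/|B_i|$, and output the union $S$ of the longest prefix of total size at most $k$. This prefix has total size more than $k-s$, so $f(S)\ge\frac{k-s}{K}f(U)$.

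In both cases $S$ is feasible, so $f(S)\le\mathrm{OPT}$ and
$$f(U)-f(S)\le\frac{(K-k)^++s}{k-s}\,\mathrm{OPT}.$$
Since $s\le\eta^2k$, the right side has expectation at most $2\eta\,\mathrm{OPT}$. With Lemma 7 and Corollary 10,
$$\mathbb E f(S)\ge\Big(1-\frac1e+\frac{4\cdot10^{-11}}{d^2}-7\eta\Big)\mathrm{OPT}\ge\Big(1-\frac1e+\frac{3\cdot10^{-11}}{d^2}\Big)\mathrm{OPT}.$$

Lemma 7 takes time $2^{O(d^5)}\,\mathrm{poly}$. The two phases can be sampled in polynomial time up to exponentially small total variation error, which the slack in the constant absorbs. This proves Theorem 1(a). $\square$

## 4. General submodular functions: proof of Theorem 2

In this section an *objective* is a monotone submodular function that vanishes on $\emptyset$. The next lemma is a version of the tabular greedy algorithm of [SGK].

**Lemma 11.** Let $\mathcal F_1,\dots,\mathcal F_m$ be nonempty set families, each with a $\beta$-approximation algorithm for every objective. Let $J=\lceil m^2/\varepsilon\rceil$. For an objective $g$, let $g^*$ be the maximum of $g(S_1\cup\dots\cup S_m)$ over $S_i\in\mathcal F_i$. With $mJ$ calls to the given algorithms, we can deterministically find a choice of value at least $(1-e^{-\beta}-\varepsilon)g^*$. Each objective used in a call can be evaluated with $O(J^m)$ evaluations of $g$, and $J^m$ further evaluations are needed at the end.

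*Proof.* Let $c_1,\dots,c_m$ be independent and uniform in $\{1,\dots,J\}$. We build a deterministic table of sets $S_{i,t}\in\mathcal F_i$, and write $U_t=\bigcup_{i:\,c_i\le t}S_{i,c_i}$. For $t=1,\dots,J$, let $S_{i,t}$ be a $\beta$-approximate maximizer over $\mathcal F_i$ of
$$g_t(S)=\mathbb E\,g(S\mid U_{t-1}).$$
This is an objective, and we evaluate it by enumerating all $(c_1,\dots,c_m)$. Comparing with an optimal choice, submodularity gives
$$\sum_ig_t(S_{i,t})\ge\beta\big(g^*-\mathbb E g(U_{t-1})\big).$$

Let $N_t$ be the number of $i$ with $c_i=t$. Since $g(S_{i,t})\le g^*$,
$$g(U_t)-g(U_{t-1})\ge\sum_{i:\,c_i=t}g(S_{i,t}\mid U_{t-1})-N_t(N_t-1)g^* .$$
Conditioning on $c_i=t$ only removes the contribution of index $i$ from $U_{t-1}$. So the conditional mean of the $i$-th summand is at least $g_t(S_{i,t})$. Therefore
$$\mathbb E g(U_t)-\mathbb E g(U_{t-1})\ge\frac\beta J\big(g^*-\mathbb E g(U_{t-1})\big)-\frac{m^2}{J^2}g^* .$$
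It follows that $\mathbb E g(U_J)\ge(1-e^{-\beta}-m^2/J)g^*$. Return the best of the $J^m$ outcomes. $\square$

Let $r$ be a species or $\rho$, and let $R$ be a set of species with $r\notin R$. Let $\mathcal F(r,R,b)$ consist of the species sets $S$ such that $r\notin S$, $R\subseteq S$, $|S|\le b$, and all of $S$ is reachable from $r$ inside $S\cup\{r\}$. The viable sets of size at most $b$ form $\mathcal F(\rho,\emptyset,b)$.

Fix an even integer $q\ge2$. For $j\ge1$ and $b\le q^{j+1}$, a *plan* for $(r,R,b)$ is a sequence $(r_i,R_i,b_i)_{i=1}^m$ with $0\le m\le2q$ such that:

1. $b_i\le q^j$ and $\sum_ib_i\le b$;
2. $r_i\in\{r\}\cup R_1\cup\dots\cup R_{i-1}$;
3. the $R_i$ are disjoint, with union $(R\cup\{r_1,\dots,r_m\})\setminus\{r\}$.

**Lemma 12.** The members of $\mathcal F(r,R,b)$ are exactly the unions $S_1\cup\dots\cup S_m$ with $S_i\in\mathcal F(r_i,R_i,b_i)$ for some plan.

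*Proof.* Such a union contains $R$ and has size at most $b$. By condition 2 and induction on $i$, it is reachable from $r$. It avoids $r$ by acyclicity.

Conversely, take $S\in\mathcal F(r,R,b)$ and an out-tree rooted at $r$ spanning $S\cup\{r\}$. Let $\ell=q^j/2$. While at least $\ell$ arcs remain, choose a deepest vertex with at least $\ell$ arcs below it. Each branch at this vertex has at most $\ell$ arcs, so we can cut off a group of branches with between $\ell$ and $2\ell$ arcs. Any arcs left at the end form one last piece.

There are at most $\lceil b/\ell\rceil\le2q$ pieces. Number them in reverse order of removal. Let $r_i$ be the root of piece $i$ and $S_i$ its other vertices. Then $b_i=|S_i|$ and $R_i=S_i\cap(R\cup\{r_1,\dots,r_m\})$ define a plan. $\square$

We now define algorithms $\mathcal A_j$ for $b\le q^{j+1}$. Each either correctly reports that $\mathcal F(r,R,b)$ is empty, or approximately maximizes a given objective over it.

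- $\mathcal A_0$ enumerates all sets of size at most $q$.
- For $j\ge1$, $\mathcal A_j$ enumerates all plans. It uses $\mathcal A_{j-1}$ to discard plans with an empty family, applies Lemma 11 with $\mathcal A_{j-1}$ to the others, and returns the best result.

By Lemmas 11 and 12, the ratios satisfy $\beta_0=1$ and $\beta_j\ge1-e^{-\beta_{j-1}}-\varepsilon$. Since $1-e^{-t}$ is increasing and 1-Lipschitz for $t\ge0$, we get $\beta_j\ge\alpha_j-j\varepsilon$.

For a budget $b\le k$, let $q$ be the least even integer with $q\ge b^{1/h}$, and run $\mathcal A_{h-1}$ on $(\rho,\emptyset,b)$. Each level adds at most $2q$ required species. So a call has at most
$$(2q+1)(n+1)^{2q}q^{2qh}(2q)^{2qh}=n^{O(hq)}$$
plans. Each level multiplies the cost of evaluating an objective by $(q/\varepsilon)^{O(q)}$. The total time is $(n/\varepsilon)^{O(h^2q)}$.

Finally, let $s=\lceil d/\varepsilon\rceil$. If $k<s/\varepsilon$, use this algorithm with $b=k$. Otherwise use it with $b=s$ inside Lemma 5. In both cases $b=O(d/\varepsilon^2)$, and the ratio is at least $\alpha_h-(h+2)\varepsilon$. Rescaling $\varepsilon$ proves Theorem 2. $\square$

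## 5. Lower bounds: proof of Theorem 3

### 5.1 A gadget

For $0<\tau\le1/2$, define the increasing concave function
$$\phi_\tau(t)=\begin{cases}t,&0\le t\le\tau,\\ 1-(1-\tau)e^{-(t-\tau)/(1-\tau)},&t\ge\tau.\end{cases}$$
Since $\phi_\tau'(t)\le e^{\tau-t}$, concavity gives
$$\phi_\tau(At)\le Ae^\tau(1-e^{-t})\qquad\text{for }A\ge1,\ t\ge0. \tag{8}$$
For $x\in[0,1]$ and $y\ge0$, let
$$\Phi_\tau(x,y)=1-\Big(1-\frac{(x-\tau)^+}{1-\tau}\Big)\Big(1-\phi_\tau\big(\min(x,\tau)+y\big)\Big).$$
Its partial derivatives are
$$\partial_x\Phi_\tau=\phi_\tau'\big(\min(x,\tau)+y\big),\qquad \partial_y\Phi_\tau=\Big(1-\frac{(x-\tau)^+}{1-\tau}\Big)\,\partial_x\Phi_\tau .$$
Both are nonnegative and nonincreasing in each variable.

Hence $\Phi_\tau(g_1,g_2)$ is monotone submodular whenever $g_1,g_2$ are monotone submodular with values in the domain. Indeed, adding an element to a larger set moves $(g_1,g_2)$ by a smaller vector, starting from a larger point. We also have
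$$\Phi_\tau(1,y)=1,\qquad \Phi_\tau(x,y)\ge\phi_\tau(x+y),\ \text{ with equality if }x\le\tau. \tag{9}$$

### 5.2 The instances

Fix positive integers $\ell_1,\dots,\ell_h$ and $q_1,\dots,q_{h+1}$, numbers $\tau_1,\dots,\tau_{h+1}\in(0,1/2]$, and $\xi>0$. These stay fixed as $N\to\infty$.

Take a complete $N$-ary tree of height $h+1$, with root $\rho$. Each leaf is one species. Each node of height $i\in\{1,\dots,h\}$ becomes a chain of $\ell_i$ species, whose last member is the only prey of the first species of each child. This food web is a forest with $n=\Theta(N^{h+1})$ species and depth $1+\sum_i\ell_i$. Put
$$s_0=1,\qquad s_i=\ell_i+q_is_{i-1}\quad(1\le i\le h),\qquad k=q_{h+1}s_h .$$

Each node $v$ of height $i\ge1$ picks a uniformly random set $R_v$ of $q_i$ children. For a leaf $v$, let $F_v(S)=\bar F_v(S)=\mathbf 1[v\in S]$. At height $i\ge1$, with sums over the children $u$ of $v$, let
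$$F_v=\min\Big\{1,\ e^\xi\,\Phi_{\tau_i}\Big(\frac1{q_i}\sum_{u\in R_v}F_u,\ \frac1{q_i}\sum_{u\notin R_v}F_u\Big)\Big\},\qquad \bar F_v=\min\Big\{1,\ e^\xi\,\phi_{\tau_i}\Big(\frac1{q_i}\sum_u\bar F_u\Big)\Big\}.$$
All these functions are monotone submodular and vanish on $\emptyset$. The functions $\bar F_v$ do not depend on the random choices.

The objective is $F_\rho$. Following the sets $R_v$ down from the root gives a viable set of size $k$ and value 1, so $\mathrm{OPT}=1$. Let $\omega$ be the maximum of $\bar F_\rho$ over feasible sets.

**Lemma 13.** Let $\lambda=\min_i\tau_iq_i/2$, and suppose $\lambda\ge2h+2$. An algorithm that makes at most $N^{\lambda/2}$ queries has expected value at most $\omega+o(1)$ for some choice of the sets $R_v$.

*Proof.* Choose a constant $t_0$ with $e^\xi\phi_{\tau_i}(t_0)\ge1$ for all $i$. Fix a set $S$. Call a node $v$ of height $i\ge1$ *bad* if
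$$\sum_u\bar F_u(S)<t_0q_i\qquad\text{and}\qquad\sum_{u\in R_v}\bar F_u(S)>\tau_iq_i .$$
If no node is bad, then $F_v(S)=\bar F_v(S)$ for all $v$, by induction and (9). When the first condition fails, both values are 1. When the second fails, equality holds in (9).

Under the first condition, at most $2t_0q_i/\tau_i=O(1)$ children have $\bar F_u(S)>\tau_i/2$. The second condition forces $R_v$ to contain more than $\tau_iq_i/2\ge\lambda$ of them. This has probability $O(N^{-\lambda})$. There are $O(N^h)$ internal nodes, so
$$\Pr[F_\rho(S)\ne\bar F_\rho(S)]=O(N^{h-\lambda}).$$

Fix the algorithm's random bits and run it on $\bar F_\rho$, counting its output as one more query. With probability $1-O(N^{h-\lambda/2})=1-o(1)$, the function $F_\rho$ agrees with $\bar F_\rho$ on all these queries. In that case the run on $F_\rho$ is identical and has value at most $\omega$. Averaging proves the lemma. $\square$

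For large $N$ we have $N^{\lambda/2}\ge n^{\lambda/(2h+3)}$. It remains to choose parameters that make $\omega$ small and $\lambda$ large. For a viable set $S$, let $S_v$ be its part in the subtree of $v$, including the chain of $v$. If $\bar F_v(S)>0$, then $S_v$ contains a leaf, and hence the whole chain of $v$.

### 5.3 Proof of part (a)

Choose $\xi\le1/2$ with $e^{3(h+1)\xi}\le1+\varepsilon/2$. Set every $\tau_i=\xi$ and every $q_i=q=\lfloor d^{1/h}/2\rfloor$. For large $d$ we have $q\ge1/\xi$ and $\lambda=\xi q/2\ge2h+2$.

We choose the chain lengths using the tangent at $t=1$ to the concave function $1-e^{-\alpha_{i-1}t}$:
$$1-e^{-\alpha_{i-1}t}\le\alpha_i(1-b_i+b_it),\qquad b_i=\frac{\alpha_{i-1}}{e^{\alpha_{i-1}}-1}\in(\tfrac12,1). \tag{10}$$
Take $\ell_i$ so that $s_i=\lceil qs_{i-1}/b_i\rceil$. Then $qs_{i-1}<s_i\le2qs_{i-1}$. So $\ell_i\ge1$, and the depth is at most $s_h\le(2q)^h\le d$. The number $b_i'=qs_{i-1}/s_i$ satisfies $b_i'\le b_i\le(1+1/q)b_i'\le e^\xi b_i'$.

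We claim that for viable $S$ and every node $v$ of height $i\le h$,
$$\bar F_v(S)\le e^{3i\xi}\alpha_i\,|S_v|/s_i .$$
This is clear for $i=0$. For $i\ge1$, assume $\bar F_v(S)>0$ and put $t=(|S_v|-\ell_i)/(qs_{i-1})$. Then $|S_v|/s_i=1-b_i'+b_i't$. By induction, (8) and (10),
$$\bar F_v(S)\le e^\xi\phi_\xi\big(e^{3(i-1)\xi}\alpha_{i-1}t\big)\le e^{(3i-1)\xi}\alpha_i(1-b_i+b_it)\le e^{3i\xi}\alpha_i(1-b_i'+b_i't).$$
This proves the claim.

A feasible set has size at most $qs_h$. So at the root, the claim and (8) give
$$\omega\le e^\xi\phi_\xi\big(e^{3h\xi}\alpha_h\big)\le e^{3(h+1)\xi}\alpha_{h+1}\le\alpha_{h+1}+\varepsilon/2 .$$
Since $\lambda=\Omega(d^{1/h})$, Lemma 13 proves (a). $\square$

### 5.4 Proof of part (b)

Take $h=1$ and
$$\ell_1=d-1,\quad q_1=\Big\lfloor\frac{d-1}{6\varepsilon}\Big\rfloor,\quad\tau_1=\frac14,\quad\tau_2=\xi=\frac{\varepsilon}{10},\quad q_2=\Big\lceil\frac{q_1}{\xi}\Big\rceil .$$
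The depth is $d$, and $\lambda=q_1/8\ge4$, with $\lambda=\Omega(d/\varepsilon)$. The number $\gamma=\ell_1/q_1$ lies in $[6\varepsilon,0.01]$.

We have $\phi_{1/4}(t)\le(t+\gamma)/(1+2\gamma)$ for all $t\ge0$. For $t\le1/2$ this follows from $\phi_{1/4}(t)\le t$. For $t\ge1/2$ it follows from $\phi_{1/4}(t)\le2t\,\phi_{1/4}(1/2)<0.93t$.

If a viable set $S$ has $q_1t>0$ leaves below a node $v$ of height 1, then $|S_v|/s_1=(t+\gamma)/(1+\gamma)$. Therefore
$$\bar F_v(S)\le e^\xi\beta\,|S_v|/s_1,\qquad\beta=\frac{1+\gamma}{1+2\gamma}.$$
By (8), $\omega\le e^{3\xi}(1-e^{-\beta})$. By concavity,
$$1-e^{-\beta}\le1-\frac1e-\frac{1-\beta}{e}\le1-\frac1e-\frac\gamma3\le1-\frac1e-2\varepsilon .$$
Since $e^{3\xi}\le1+\varepsilon/2$, we get $\omega\le1-1/e-3\varepsilon/2$. Lemma 13 proves (b). $\square$
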